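\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\om}{\omega}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\kp}{\varkappa}\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{{\bf u}}\newcommand{\bv}{{\bf v}}\newcommand{\bV}{{\bf V}}
\newcommand{\bt}{{\bf t}}\newcommand{\bh}{{\bf h}}\newcommand{\bH}{{\bf H}}
\newcommand{\bg}{{\bf g}}\newcommand{\bw}{{\bf w}}\newcommand{\bU}{{\bf U}}
\newcommand{\bx}{{\bf x}}\newcommand{\bta}{\bar\tau}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}\newcommand{\cL}{{\cal L}}\newcommand{\cM}{{\cal M}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\adj}{adj}

\title{Form-factors in the Baxter--Bazhanov--Stroganov model for general $N$:
one determinant for every power of the spin operator}
\author{Claude}
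\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the periodic inhomogeneous $\mathbb{Z}_N$ Baxter--Bazhanov--Stroganov chain
of $n$ sites for arbitrary $N$. We write every power of the spin operator as a sum of $N$ terms,
in each of which an operator diagonal in the separated variables stands between two fused transfer
matrices. For generic parameters it follows that the form-factors of any power
are single $n\times n$ determinants. For the higher powers only sums of determinants were known.
The norm of an eigenvector is identified with the Jacobian of the functional relation, and the
normalized form-factors are obtained as explicit rational functions of the two transfer matrix
eigenvalues.
\end{abstract}

\section{Introduction}

The Baxter--Bazhanov--Stroganov (BBS) or $\tau^{(2)}$ model \cite{BS,BBP,Bax} is a chain of
$\mathbb{Z}_N$ spins whose transfer matrix, for suitable parameters, commutes with that of the chiral
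Potts model. The order parameters and pair correlations of both models involve all the
powers $\bu^{k}$, $k=1,\ldots,N-1$, of the spin operator. One therefore wants the matrix elements of
each of these powers between eigenvectors of the transfer matrix.

The eigenvectors were constructed in \cite{gips} by Sklyanin's separation of variables (SoV)
\cite{Skl}, see also \cite{GN}. Von Gehlen, Iorgov, Pakuliak, Shadura and Tykhyy \cite{I} found the
norms of the SoV basis for all $N$. For $N=2$ they also factorized the norms of the periodic
eigenvectors and wrote the spin matrix element as an $(n-1)$-fold sum, whose evaluation for the
inhomogeneous chain they left open. Factorized form-factors are now known for the homogeneous Ising
model \cite{II}, for the homogeneous $N=2$ BBS model \cite{IL} and, up to a scalar for each pair of
Onsager sectors, for the superintegrable chiral Potts chain \cite{SCP}. Recent work
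on the periodic $\mathbb{Z}_N$ clock chain \cite{LLB} concerns the spectrum.

The closest work to ours, and the strongest we know for general parameters, is that of Grosjean,
Maillet and Niccoli \cite{GMN}, who treat odd $N$. They express scalar products and the form-factors
of the first power of the spin operator as single determinants. Higher powers are expanded into
monomials in the shift operators of the separated variables. This gives sums of determinants, with
a number of terms that grows with the length of the chain.

Our aim is to remove these sums. For every $N\ge 2$ and every power $k$ we prove an operator identity
(Theorem~1) in which no shift operators occur outside the conserved quantities.
It gives one determinant of size $n$ for each form-factor (Theorem~3). We also extend the norm formula
of \cite{I} to all $N$ and to inhomogeneous chains (Theorem~2). Finally we eliminate the
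solutions of the Baxter equations from the normalized form-factors (Theorem~4).

Section 2 collects the algebraic relations which we use, and Section 3 contains the operator
identity. Eigenvectors and norms are treated in Section 4, matrix elements in Section 5.
Section 6 gives the conclusions. The Appendix verifies the one-site relations and shows that our
conditions on the parameters hold generically.

\section{Monodromy matrix and functional relation}

We follow the conventions of \cite{I}. Let $\om=e^{2\pi i/N}$. Site $m$ carries the space $\mathbb{C}^N$ and
operators with $\bu_m\bv_m=\om\bv_m\bu_m$, $\bu_m^N=\bv_m^N=1$. With $\kp_m\neq0$, put
\begin{equation}\label{L}
L_m(\la)=\begin{pmatrix}1+\la\kp_m\bv_m&\la\bu_m^{-1}(a_m-b_m\bv_m)\\
\bu_m(c_m-d_m\bv_m)&\la a_mc_m+\bv_m b_md_m/\kp_m\end{pmatrix},\qquad
T=L_1\cdots L_n=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
We write
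\[
\bt(\la)=A(\la)+D(\la)=\sum_{i=0}^n\bH_i\la^i,\qquad B(\la)=\sum_{i=1}^n\bh_i\la^i,\qquad
\bV=\bv_1\cdots\bv_n .
\]
The operator $\bV$ commutes with $A$ and $D$, and $\bV B=\om B\bV$. Its eigenspace with eigenvalue
$\om^\rho$ is called the sector $\rho$. Let
\[
\alpha=\prod_m\kp_m,\qquad \delta=\prod_m a_mc_m,\qquad \ep=\prod_m\frac{b_md_m}{\kp_m}.
\]
The coefficients of $\la^n$ in $A$ and $D$ are $\alpha\bV$ and $\delta$, while $A(0)=1$ and $D(0)=\ep\bV$.

The quantum determinant is
\[
Z(\la)=z(\la)\bV,\qquad z(\la)=\prod_{m=1}^nF_m(\la),\qquad
F_m(\la)=(b_m+\om a_m\kp_m\la)(c_m\la+d_m/\kp_m).
\]
For a $2\times2$ matrix $S$ put $S^\sharp=\tr S-S$. We use the quantum determinant in the two forms
\begin{equation}\label{inv}
T^\sharp(\om\la)\,T(\la)=Z(\la),\qquad \hat T^\sharp(\la)\,\hat T(\om\la)=Z(\la),\qquad
\hat T(\la)=\begin{pmatrix}D(\la)&B(\la)/\la\\ \la C(\la)&A(\la)\end{pmatrix},
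\end{equation}
which are checked in the Appendix. Three further facts are taken from the literature.

\medskip\noindent{\it Exchange relations} \cite{BS,gips}. The intertwining relation with the twisted
six-vertex $R$-matrix implies that each of $A,B,C,D,\bt$ is a commuting family, and that
\begin{align}
(x-y)A(x)B(y)&=(\om x-y)B(y)A(x)-(\om-1)\,y\,B(x)A(y),\label{AB}\\
(x-y)D(x)B(y)&=(x-\om y)B(y)D(x)+(\om-1)\,y\,B(x)D(y).\label{DB}
\end{align}

\noindent{\it Averages} \cite{Tar,gips}. The product $\prod_{j=0}^{N-1}A(\om^j\la)$ is a scalar
polynomial $\cA(\La)$ in $\La=\la^N$, and likewise for $B,C,D$. With $\La'=(-1)^{N-1}\La$ one has
\begin{equation}\label{av}
\begin{pmatrix}\cA&\cB\\ \cC&\cD\end{pmatrix}=\cL_1\cdots\cL_n,\qquad
\cL_m=\begin{pmatrix}1+\kp_m^N\La'&(a_m^N-b_m^N)\La'\\
c_m^N-d_m^N&a_m^Nc_m^N\La'+b_m^Nd_m^N/\kp_m^N\end{pmatrix}.
\end{equation}
Taking determinants gives $\cA\cD-\cB\cC=\prod_{j=0}^{N-1}z(\om^j\la)$.

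\medskip\noindent{\it Functional relation} \cite{BS,BBP,Bax,gips}. Define the fused transfer matrices by
\begin{equation}\label{K}
K_{-1}=0,\quad K_0=1,\qquad
K_{j+1}(\la)=K_j(\la)\,\bt(\om^j\la)-K_{j-1}(\la)\,Z(\om^{j-1}\la).
\end{equation}
Then, for all values of the parameters,
\begin{equation}\label{FR}
K_N(\la)-Z(\la/\om)\,K_{N-2}(\om\la)=\cA(\la^N)+\cD(\la^N).
\end{equation}
The operator $K_j(\la)$, usually written $\tau^{(j+1)}(\la)$, is a tridiagonal determinant with commuting
entries attached to the string $\la,\om\la,\ldots,\om^{j-1}\la$. It can be expanded from either end of the string.

\section{Powers of the spin operator in terms of $B(\la)$}

We treat the two sites $m=1$ and $m=n$ together. Assuming $c_1\ne0$ and $a_n\neq0$, respectively,
we use the following zeros of $z$:
\[
\mu=-\frac{d_1}{\kp_1c_1},\qquad \nu=-\frac{b_n}{\om a_n\kp_n}.
\]
To each of the two sites we attach the data in this table:
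\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
m&y_j&S_j&Z_j&\bg&(p,q)&\bw&R\\ \hline
1&\om^{-j}\mu&T(y_j)&Z(y_j)&\bh_n&(\alpha,\delta)&c_1\bu_1&\cD(\mu^N)\\
n&\om^{j+1}\nu&\hat T(y_j)&Z(y_{j-1})&\bh_1&(\ep,1)&\bu_n/a_n&\cA(\nu^N)
\end{array}
\end{equation}
Write $S_j=\left(\begin{smallmatrix}A_j&B_j\\C_j&D_j\end{smallmatrix}\right)$ and
$\bt_j=A_j+D_j=\bt(y_j)$. Thus $B_j=B(y_j)$ for $m=1$ and $B_j=B(y_j)/y_j$ for $m=n$.

Let $\tau_j$ and $\bta_j$ be the fused transfer matrices of the strings $y_0,\ldots,y_{j-1}$ and
$y_{j+1},\ldots,y_{N-1}$:
\[
\begin{array}{lll}
m=1:\quad&\tau_j=K_j(y_{j-1}),\quad&\bta_j=K_{N-1-j}(\om\mu),\\[1mm]
m=n:&\tau_j=K_j(\om\nu),&\bta_j=K_{N-1-j}(y_{j+1}).
\end{array}
\]
In both cases $Z_0=Z_N=0$, $\tau_0=\bta_{N-1}=1$ and
\begin{equation}\label{rec}
\tau_{j+1}=\tau_j\bt_j-\tau_{j-1}Z_j,\qquad \bta_{j-1}=\bt_j\bta_j-Z_{j+1}\bta_{j+1}.
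\end{equation}
Since $z(\mu)=z(\nu)=0$, relation (\ref{FR}) shows that $\tau_N=\bta_{-1}$ is a scalar.

\begin{theorem}
For either row of (\ref{table}) and $1\le k\le N$, the operator
\begin{equation}\label{U}
\bU_k=\sum_{j=0}^{N-1}\tau_j\,B_j\,\bg^{k-1}\,\bta_j
\end{equation}
is given by
\begin{equation}\label{main}
\bU_k=N R\;\bw^{-k}\prod_{i=1}^{k-1}\left(q-\om^ip\bV\right).
\end{equation}
No genericity of the parameters is required.
\end{theorem}

\noindent{\it Proof.} We shall show that $\bw\bU_1=NR$ and then derive a recursion in $k$.

{\it Step 1: multiplication by $\bw$.} The second row of $L_1(\mu)$ is $c_1\bu_1$ times its first row,
with the factor on the left. Similarly, the second row of $\hat L_n(\om\nu)$ is $\bu_n/a_n$ times its first row.
Since $T=L_1\cdots L_n$ and $\hat T=\hat L_n\cdots\hat L_1$, in both cases the second row of $S_0$
is $\bw$ times the first. (This degeneration also underlies the reconstruction of local operators in
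\cite{Oota,GMN}.)

By (\ref{inv}) we have $S_{j-1}S_j=\bt_{j-1}S_j-Z_j$, which is the Cayley--Hamilton identity for
Manin matrices, cf.~\cite{CF}. Induction on $j$ with (\ref{rec}) gives
\[
S_0S_1\cdots S_j=\tau_jS_j-\tau_{j-1}Z_j .
\]
The second row of this product is again $\bw$ times the first. Its second column yields
\begin{equation}\label{wB}
\bw\,\tau_jB_j\;=\;\tau_jD_j-\tau_{j-1}Z_j\;=\;\tau_{j+1}-\tau_jA_j,\qquad 0\le j\le N-1 .
\end{equation}

{\it Step 2: the case $k=1$.} For $m=1$ multiply $c_1,d_1$ by a number $\xi$. This keeps $\mu$ and $A$
fixed and multiplies $D$ and $Z$ by $\xi$. For $m=n$ multiply $a_n,b_n$ by $\xi^{-1}$. This keeps $\nu$ and $A$
fixed and divides $D$ and $Z$ by $\xi$; we then multiply (\ref{FR}) by $\xi^N$.

In both cases (\ref{FR}) says that $\tau_N$, formed with $A_j+\xi D_j$ and $\xi Z_j$ in place of $\bt_j$ and $Z_j$,
equals $\xi^NR$ plus a constant. Write each monomial of $\tau_N$ with $j$ increasing from left to right
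and differentiate at $\xi=1$. By (\ref{wB}) the result is
\[
NR=\sum_{j=0}^{N-1}(\tau_jD_j-\tau_{j-1}Z_j)\,\bta_j=\bw\,\bU_1 .
\]

{\it Step 3: commutation with $\bg$.} In (\ref{AB}) and (\ref{DB}) take the coefficients of $y^{n+1}$
if $m=1$, and those of $y$ if $m=n$. In the notation (\ref{table}) both cases give
\[
A_j\bg=\bg A_j+(\om-1)\,p\,B_j\bV,\qquad D_j\bg=\om\bg D_j-(\om-1)\,q\,B_j .
\]
Since $B_j\bg=\bg B_j$ and $\bV\bg=\om\bg\bV$, we have $Z_j\bg^k=\om^k\bg^kZ_j$ and, by induction on $k$,
\begin{equation}\label{gk}
\begin{split}
A_j\bg^k&=\bg^kA_j+(\om^k-1)\,p\,B_j\bg^{k-1}\bV,\\
D_j\bg^k&=\om^k\bg^kD_j-(\om^k-1)\,q\,B_j\bg^{k-1}.
\end{split}
\end{equation}

{\it Step 4: the recursion.} Let $1\le k\le N-1$. By (\ref{rec}) the following two sums are equal:
\[
{\bf Y}=\sum_{j=0}^{N-1}\tau_j\bg^k\,(D_j\bta_j-Z_{j+1}\bta_{j+1})
=\sum_{j=0}^{N-1}\tau_j\bg^k\,(\bta_{j-1}-A_j\bta_j).
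\]
We calculate $\bw\bU_{k+1}$ twice. The first expression in (\ref{wB}), together with (\ref{gk}) and a shift of
the summation index in the terms containing $Z_j$, gives
\begin{equation}\label{one}
\bw\bU_{k+1}=\om^k\,{\bf Y}-(\om^k-1)\,q\,\bU_k .
\end{equation}
For the second expression, observe that
\[
\sum_{j=0}^{N-1}\left(\tau_{j+1}\bg^k\bta_j-\tau_j\bg^k\bta_{j-1}\right)=\tau_N\bg^k-\bg^k\bta_{-1}=0,
\]
because $\tau_N=\bta_{-1}$ is a scalar. Using (\ref{gk}) again, we get
\begin{equation}\label{two}
\bw\bU_{k+1}={\bf Y}-(\om^k-1)\,p\,\bU_k\bV .
\end{equation}
Subtract (\ref{one}) from $\om^k$ times (\ref{two}) and divide by $\om^k-1\ne0$. This leaves
\[
\bw\,\bU_{k+1}=\bU_k\,(q-\om^kp\bV),
\]
which together with Step 2 proves (\ref{main}). \hfill$\Box$

\section{Eigenvectors and norms of the periodic model}

From now on $n\ge2$, and we assume that
\begin{equation}\label{G1}
\cB(\La)=\beta\La\prod_{l=1}^{n-1}(\La-\La_l),\qquad \beta\ne0,\qquad
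\La_l\ \text{distinct and non-zero},\qquad \cA(\La_l)\ne0 .
\end{equation}
Let $O_l=\{x:x^N=\La_l\}$ and fix numbers $s_l$ with $s_l^N=\cA(\La_l)$.

\subsection{Separated variables and Baxter equations}

The content of this subsection is known \cite{gips,I,GN,GMN}. We include a short derivation in order to fix the
normalizations and to cover even $N$ and degenerate eigenvalues.

The commuting operators $B(\la)$ have a common left eigenvector. The average of its eigenvalue is $\cB$,
so this eigenvalue has the form
\begin{equation}\label{Bev}
\langle\bx,\eta|\,B(\la)=\eta\,\la\prod_{l=1}^{n-1}(\la-x_l)\;\langle\bx,\eta|,\qquad x_l\in O_l,\qquad
\eta^N=(-1)^{(N-1)n}\beta .
\end{equation}
Let $\bx^{\pm l}$ be obtained from $\bx$ by $x_l\to\om^{\pm1}x_l$. By (\ref{AB}), the rules
\[
\langle\bx,\eta|\,A(x_l)=s_l\,\langle\bx^{+l},\eta|,\qquad \langle\bx,\eta|\,\bV=\langle\bx,\om\eta|
\]
produce further vectors satisfying (\ref{Bev}). The rules are consistent and the vectors are non-zero,
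because the operators involved commute, $\bV^N=1$ and $\cA(\La_l)=s_l^N\neq0$.
We obtain $N^n$ vectors with different eigenvalues, hence a basis. The upper left entry of the second relation (\ref{inv}) is
$A(\la)D(\om\la)-\om B(\la)C(\om\la)=Z(\la)$. Applied to $\langle\bx^{-l},\eta|$ at $\la=x_l/\om$, it gives
\[
\langle\bx,\eta|\,D(x_l)=s_l^{-1}z(x_l/\om)\,\langle\bx^{-l},\om\eta| .
\]

Fix one value of $\eta$. The map $|\psi\rangle\mapsto\psi(\bx)=\langle\bx,\eta|\psi\rangle$ identifies each
sector with the space of functions on $O_1\times\cdots\times O_{n-1}$. In the sector $\rho$ consider polynomials
\[
t(\la)=\sum_{i=0}^nE_i\la^i,\qquad E_0=1+\om^\rho\ep,\qquad E_n=\delta+\om^\rho\alpha .
\]
We always regard $\rho$ as part of the data of $t$. Define the $N\times N$ Baxter matrix $M_l(t)$, acting on functions on $O_l$, by
\begin{equation}\label{Bax}
(M_lQ)(x)=t(x)Q(x)-s_l\,Q(\om x)-\om^\rho s_l^{-1}z(x/\om)\,Q(x/\om).
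\end{equation}
Letting $M_l$ act on the variable $x_l$, we have
\begin{equation}\label{sep}
\sum_{i=1}^{n-1}x_l^i\,\bigl((E_i-\bH_i)\psi\bigr)(\bx)=(M_l\psi)(\bx),\qquad l=1,\ldots,n-1 .
\end{equation}
The determinant of this linear system is
\[
\Delta(\bx)=\det(x_l^i)_{l,i=1}^{n-1}=\prod_lx_l\prod_{l<l'}(x_{l'}-x_l)\neq0 .
\]
So $\psi$ is a right eigenvector with eigenvalue $t$ if and only if $M_l\psi=0$ for all $l$.

Write a linear form on the sector as $\psi\mapsto\sum_\bx\Delta(\bx)\chi(\bx)\psi(\bx)$, and solve (\ref{sep}) by Cramer's
rule. The cofactor $\Delta_{li}$ does not depend on $x_l$. Hence the form is a left eigenvector if and only if
$\sum_l\Delta_{li}\,M_l^{\rm T}\chi=0$ for all $i$, that is, $M_l^{\rm T}\chi=0$ for all $l$.

The right and left eigenspaces are therefore spanned by the {\it factorized eigenvectors}
\begin{equation}\label{Phi}
\Phi(\bx)=\prod_lQ_l(x_l),\qquad
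\langle\Phi|\psi\rangle=\sum_\bx\Delta(\bx)\prod_l\bar Q_l(x_l)\;\psi(\bx),
\end{equation}
where $M_lQ_l=0$ and $M_l^{\rm T}\bar Q_l=0$. The form $\langle\Phi|$ is taken to vanish on the other sectors.
As in \cite{Smi,GMN}, the sum over $x_l$ can be moved into the $l$-th row of $\Delta$:
\begin{equation}\label{pair}
\langle\Phi|\Phi\rangle=\det\Bigl(\,\sum_{x\in O_l}x^i\,\bar Q_l(x)Q_l(x)\Bigr)_{l,i=1}^{n-1}.
\end{equation}

\subsection{The norms of the eigenvectors}

Replace $\bt$ by $t$ and $\bV$ by $\om^\rho$ in (\ref{K}). The left-hand side of (\ref{FR}) is then invariant under $\la\to\om\la$,
so it is a polynomial $P_t(\La)$ of degree at most $n$. Its coefficients of $\La^0$ and $\La^n$ do not involve
$E_1,\ldots,E_{n-1}$, and (\ref{FR}) holds when $t$ is an eigenvalue. Therefore, for arbitrary $E_1,\ldots,E_{n-1}$,
\begin{equation}\label{f}
P_t(\La)-\cA(\La)-\cD(\La)=\sum_{j=1}^{n-1}f_j(E_1,\ldots,E_{n-1})\,\La^j .
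\end{equation}
The eigenvalues satisfy $f_1=\cdots=f_{n-1}=0$. We denote the Jacobian of this system by
\[
J(t)=\det\left(\partial f_j/\partial E_i\right)_{j,i=1}^{n-1}.
\]
An eigenvalue is called simple if its generalized eigenspace in the sector $\rho$ is one-dimensional.
The next statement is an analogue of the Gaudin--Korepin formula \cite{Kor}, with the functional relation in
the role of the Bethe equations.

\begin{theorem}
Assume (\ref{G1}). An eigenvalue $t$ is simple if and only if $J(t)\ne0$. In this case the solutions of the Baxter equations can be
normalized by the adjugate matrix,
\begin{equation}\label{adj}
Q_l(x)\,\bar Q_l(y)=\bigl(\adj M_l(t)\bigr)_{xy},\qquad x,y\in O_l,
\end{equation}
and then
\begin{equation}\label{norm}
\langle\Phi|\Phi\rangle=\Delta(\La_1,\ldots,\La_{n-1})\;J(t).
\end{equation}
\end{theorem}

\noindent{\it Proof.} Since $\cB(\La_l)=0$, we have $\prod_{x\in O_l}z(x)=\cA(\La_l)\cD(\La_l)$.
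Expanding the cyclic tridiagonal determinant gives, for arbitrary $E_1,\ldots,E_{n-1}$,
\[
\det M_l=P_t(\La_l)-s_l^N-s_l^{-N}\prod_{x\in O_l}z(x)=\sum_{j=1}^{n-1}f_j\,\La_l^j .
\]
Differentiating with respect to $E_i$, we get
\begin{equation}\label{Jac}
\sum_{x\in O_l}x^i\,(\adj M_l)_{xx}=\sum_{j=1}^{n-1}\La_l^j\,\frac{\partial f_j}{\partial E_i}.
\end{equation}
The determinant of the right-hand side with respect to $l,i$ is $\Delta(\La_1,\ldots,\La_{n-1})J(t)$.

Let $t$ be an eigenvalue, so that every $M_l$ is singular. If some $M_l$ has a kernel of dimension at least two, then
$t$ is not simple, and $\adj M_l=0$ gives $J(t)=0$. Otherwise each $\adj M_l$ has rank one and is of the form (\ref{adj}).
The left and right eigenvectors are then unique up to factors, and (\ref{norm}) follows from (\ref{pair}) and (\ref{Jac}).

It remains to show that in this second case $\langle\Phi|\Phi\rangle\ne0$ exactly when $t$ is simple. For simple $t$ the pairing is
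non-zero. If the generalized eigenspace $\cal W$ has dimension at least two, then $\sum_i(\bH_i-E_i){\cal W}$ is a
non-zero invariant subspace of $\cal W$. It must contain the eigenvector $|\Phi\rangle$, and it is annihilated by $\langle\Phi|$.
\hfill$\Box$

\medskip
For $N=2$ we have $\partial f_j/\partial E_i=2(-1)^iE_{2j-i}$, so $J$ is proportional to a Hurwitz determinant.
If $t(\la)=E_n\prod_i(\la+\zeta_i)$, Orlando's formula \cite{Gant} states that
$\det(E_{2j-i})=E_n^{n-1}\prod_{i<j}(\zeta_i+\zeta_j)$. Moreover $(\adj M_l)_{xx}=t(-x)$. Putting $x_l=-r_l$, we find
\[
\frac{\langle\Phi|\Phi\rangle}{\Delta(\bx)\prod_l\bar Q_l(x_l)Q_l(x_l)}
=2^{n-1}\prod_lr_l\;\frac{\prod_{l<l'}(r_l+r_{l'})\,\prod_{i<j}(\zeta_i+\zeta_j)}{\prod_{l,i}(r_l+\zeta_i)} .
\]
This is the factorized norm of \cite{I}, here for an inhomogeneous chain.

\section{Matrix elements between eigenvectors of the periodic model}

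In addition to (\ref{G1}) we now assume that the coefficient of $\bw^{-k}$ in (\ref{main}) is invertible:
\begin{equation}\label{G2}
c_1a_n\ne0,\qquad \cD(\mu^N)\ne0,\qquad \cA(\nu^N)\neq0,\qquad \alpha^N\ne\delta^N,\qquad \ep^N\ne1 .
\end{equation}
Conditions (\ref{G1}) and (\ref{G2}) hold for generic inhomogeneous chains and also for generic homogeneous chains (see the Appendix).

\subsection{The determinant formula}

Let $1\le k\le N-1$. The operator $\bu_m^{-k}$ maps the sector $\rho'$ to the sector $\rho=\rho'+k$, so only such pairs of
sectors need be considered. Let $t$ and $t'$ be eigenvalues in the sectors $\rho$ and $\rho'$.
We write $\tau_j[t]$ and $\bta_j[t']$ for the corresponding eigenvalues of $\tau_j$ and $\bta_j$, which are given by (\ref{K}).
Taking $y_j,\tau_j,\bta_j$ for $m=1$ in the first line and for $m=n$ in the second, define
\begin{align}
\pi^{(1)}_i(t,t')&=\sum_{j=0}^{N-1}y_j^{\,i}\,\tau_j[t]\,\bta_j[t'],&
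\gamma_1(k,\rho')&=\frac{c_1^k}{N\cD(\mu^N)\prod_{i=1}^{k-1}(\delta-\om^{\rho'+i}\alpha)},\label{d1}\\
\pi^{(n)}_i(t,t')&=\sum_{j=0}^{N-1}y_j^{\,i-1}\,\tau_j[t]\,\bta_j[t'],&
\gamma_n(k,\rho')&=\frac{(-1)^{(n-1)(k-1)}\,a_n^{-k}}{N\cA(\nu^N)\prod_{i=1}^{k-1}(1-\om^{\rho'+i}\ep)} .\label{dn}
\end{align}
Also put $\sigma_1(k)=0$ and $\sigma_n(k)=k-1$.

\begin{theorem}
Assume (\ref{G1}) and (\ref{G2}). Let $\langle\Phi|$ and $|\Phi'\rangle$ be factorized eigenvectors (\ref{Phi}) with eigenvalues $t$ and $t'$,
not necessarily simple, built from $\bar Q_l$ and $Q'_l$. Then for $m=1$ and $m=n$
\begin{equation}\label{ME}
\langle\Phi|\,\bu_m^{-k}\,|\Phi'\rangle=\eta^k\,\gamma_m(k,\rho')\,\det\cM ,
\end{equation}
where $\cM$ is the $n\times n$ matrix with the entries ($i=1,\ldots,n$)
\begin{equation}\label{cM}
\cM_{li}=\sum_{x\in O_l}x^{\,i+\sigma_m(k)}\,\bar Q_l(x)\,Q'_l(x)\quad(l<n),\qquad \cM_{ni}=\pi^{(m)}_i(t,t').
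\end{equation}
\end{theorem}

\noindent{\it Proof.} Take the matrix element of (\ref{main}). On the right-hand side $\bV$ becomes $\om^{\rho'}$.
In (\ref{U}) the operator $\tau_j$ acts to the left and $\bta_j$ to the right, so
\[
\langle\Phi|\bU_k|\Phi'\rangle=\sum_{j=0}^{N-1}\tau_j[t]\,\bta_j[t']\;\langle\Phi|B_j\bg^{k-1}|\Phi'\rangle .
\]
By (\ref{Bev}), $B_j\bg^{k-1}$ acts on wave functions by multiplication. For $m=1$ the multiplier is
$\eta^ky_j\prod_l(y_j-x_l)$. By the Vandermonde formula, its product with $\Delta(\bx)$ is $\eta^k$ times the
$n\times n$ determinant with rows $(x_l^i)_{i=1}^n$, $l<n$, and last row $(y_j^i)_{i=1}^n$.

For $m=n$ the multiplier is $\eta^k\prod_l(-x_l)^{k-1}(y_j-x_l)$. Its product with $\Delta(\bx)$ is
$(-1)^{(n-1)(k-1)}\eta^k$ times the determinant with rows $(x_l^{i+k-1})_{i=1}^n$ and last row $(y_j^{i-1})_{i=1}^n$.

In both cases each of the summation variables $x_1,\ldots,x_{n-1},j$ occurs in one row only, and the weight of the sum is a product
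over these variables. Moving each sum into its row gives (\ref{ME}). \hfill$\Box$

\medskip
The zeros of $B(\la)$ are thus joined by one extra variable, which runs over the orbit of a zero of the quantum determinant.
For $N=2$ and $m=n$, formula (\ref{ME}) evaluates the inhomogeneous matrix element that was left as a multiple sum in Section 5.3 of \cite{I}.

\subsection{Normalized form-factors in terms of the eigenvalues}

For simple $t$ and $t'$, the quantities which enter the spectral expansion of a two-point function are
\begin{equation}\label{W}
W_{mm'}=\frac{\langle\Phi|\bu_m^{-k}|\Phi'\rangle\,\langle\Phi'|\bu_{m'}^{k}|\Phi\rangle}
{\langle\Phi|\Phi\rangle\,\langle\Phi'|\Phi'\rangle}.
\end{equation}
Let $X_l$ be the diagonal matrix of multiplication by $x$ on $O_l$, and put
\begin{equation}\label{Gam}
\Gamma_{i,j}=\sum_{l=1}^{n-1}\frac{\tr\bigl(X_l^{\,i}\,\adj M_l(t')\;X_l^{\,j}\,\adj M_l(t)\bigr)}{\La_l\,\cB'(\La_l)} .
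\end{equation}

\begin{theorem}
Assume (\ref{G1}) and (\ref{G2}), and let $t,t'$ be simple. For $m,m'\in\{1,n\}$,
\begin{equation}\label{WG}
W_{mm'}=(-1)^{(N-1)n+(n-1)(n-2)/2}\,\beta^n\,\gamma_m(k,\rho')\,\gamma_{m'}(N-k,\rho)\;\frac{\det G}{J(t)\,J(t')},
\end{equation}
where $G$ is the $n\times n$ matrix
\[
G_{ij}=\Gamma_{i+\sigma_m(k),\,j+\sigma_{m'}(N-k)}+\pi^{(m)}_i(t,t')\,\pi^{(m')}_j(t',t).
\]
Its entries are polynomials in the coefficients of $t$ and $t'$ and rational functions of the parameters in (\ref{L}).
\end{theorem}

\noindent{\it Proof.} Since $\bu^k=\bu^{-(N-k)}$, Theorem 3 applies to both factors in the numerator of (\ref{W}).
Call the two matrices $\cM$ and $\cM'$, and use the normalization (\ref{adj}). Then
\[
\Bigl(\sum_xx^i\bar Q_l(x)Q'_l(x)\Bigr)\Bigl(\sum_yy^j\bar Q'_l(y)Q_l(y)\Bigr)
=\tr\bigl(X_l^{\,i}\adj M_l(t')\,X_l^{\,j}\adj M_l(t)\bigr).
\]
Hence $G=\cM^{\rm T}\Omega\,\cM'$, where $\Omega$ is diagonal with entries $1/(\La_l\cB'(\La_l))$ for $l<n$ and last entry $1$.
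From (\ref{G1}),
\[
1/\det\Omega=(-1)^{(n-1)(n-2)/2}\,\beta^{n-1}\Delta(\La_1,\ldots,\La_{n-1})^2 .
\]
The factor $\Delta^2$ cancels against the two norms (\ref{norm}). Inserting $\eta^N$ from (\ref{Bev}) gives (\ref{WG}).

Label $O_l$ as $x,\om x,\ldots,\om^{N-1}x$. The trace in (\ref{Gam}) is a polynomial in $x$, $s_l^{\pm1}$ and the coefficients of $t,t',z$.
It is unchanged by $x\to\om x$, which relabels the basis, and by $s_l\to\om s_l$, which conjugates both Baxter matrices by $X_l$.
So it is a polynomial in $\La_l$ and $\cA(\La_l)^{\pm1}$, the same one for all $l$. The sum (\ref{Gam}) is then a
symmetric rational function of the $\La_l$, and hence rational in the parameters. \hfill$\Box$

\medskip
As an illustration take $N=n=2$ with $a=c$, $b=d$, $\kp=1$, and let $\rho=0$, $\rho'=1$. Here
\[
t(\la)=(1+a^4)(\la+r)^2,\quad r^2=\La_1=\frac{1+b^4}{1+a^4},\qquad t'(\la)=1-b^4+E_1'\la+(a^4-1)\la^2,
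\]
with $E_1=2(1+a^4)r$ and $E'_1=\pm2(a^2-b^2)$. The matrix $M_1(t)$ is diagonal, $J(t)=-2E_1$ and $J(t')=-2E_1'$. Formula (\ref{WG}) reduces to
\[
W_{11}=\frac{t'(r)}{2rE_1'}=\frac12+\frac{2(a^4-b^4)}{E_1E_1'} .
\]
The same value follows from the two $2\times2$ blocks of
$\bH_1=(1+a^2b^2)(\bv_1+\bv_2)+2\bu_1\bu_2(a-b\bv_1)(a-b\bv_2)$.

\subsection{Other sites}

Sites $n$ and $1$ are neighbours, and Theorem 3 treats them in the same normalization of the eigenvectors.
This gives access to the dependence on the position.

In a homogeneous chain, eigenvectors with simple eigenvalues are also eigenvectors of the translation operator.
Therefore $\langle\Phi|\bu_{m+1}^{-k}|\Phi'\rangle=\theta\,\langle\Phi|\bu_m^{-k}|\Phi'\rangle$ with $\theta^n=1$, and
\[
W_{mm'}=\theta^{\,m-m'}\,W_{11}\qquad\text{for all }m,m' .
\]
If $W_{11}\neq0$, then $\theta$ is the ratio of the expressions (\ref{ME}) for $m=1$ and $m=n$.

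In an inhomogeneous chain, $\bt(\la)$ is invariant under a cyclic relabelling of the sites together with their parameters.
Generically (\ref{G1}) and (\ref{G2}) hold for all $n$ labellings, so Theorem 4 gives all $W_{ss}$ and $W_{s,s+1}$.
For $m<m'$ the definition (\ref{W}) implies
\[
W_{mm'}\prod_{s=m+1}^{m'-1}W_{ss}=\prod_{s=m}^{m'-1}W_{s,s+1}.
\]
This determines $W_{mm'}$ whenever the intermediate $W_{ss}$ are non-zero.

\section{Conclusions}

Theorem 1 expresses each power of the spin operator through conserved quantities and the commuting family $B(\la)$.
As a result its form-factors in the generic periodic BBS chain are single determinants, whose size $n$
depends neither on $N$ nor on the power. With the Jacobian formula for the norms, the normalized form-factors
become explicit rational functions of the two eigenvalues. An eigenvector with a simple eigenvalue is shared by every
operator commuting with $\bt(\la)$ and $\bV$. The formulas therefore also hold for such eigenvectors of the chiral Potts transfer matrices,
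whenever (\ref{G1}) and (\ref{G2}) are satisfied.

We do not claim that the determinants factorize for $N\ge3$, and the eigenvalues must still be found from the functional relation.
Operators containing $\bv_m$ have not been treated. For parameters violating (\ref{G1}) or (\ref{G2}), the
determinant formulas can be used only through a limit.

\section*{Appendix: One-site relations and generic parameters}

{\it Proof of (\ref{inv}).} For one site put $e=bd/\kp$, ${\bf b}=\bu^{-1}(a-b\bv)$ and ${\bf c}=\bu(c-d\bv)$. Then
\[
\bv{\bf b}=\om{\bf b}\bv,\quad \bv{\bf c}=\om^{-1}{\bf c}\bv,\quad
{\bf c}{\bf b}=(c-\om d\bv)(a-b\bv),\quad {\bf b}{\bf c}=(a-\om^{-1}b\bv)(c-d\bv).
\]
By the first two relations, the off-diagonal entries of $L^\sharp(\om\la)L(\la)$ and of $\hat L^\sharp(\la)\hat L(\om\la)$ vanish.
By the last two, the diagonal entries of both products are
\[
(1+\om\la\kp\bv)(\la ac+e\bv)-\la\,{\bf c}{\bf b}\;=\;(1+\la\kp\bv)(\om\la ac+e\bv)-\om\la\,{\bf b}{\bf c}\;=\;F(\la)\,\bv .
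\]
The operations $S\mapsto S^\sharp$ and $S\mapsto\hat S$ reverse the order of a product of matrices belonging to different sites.
So (\ref{inv}) follows by removing one site at a time.

\medskip\noindent{\it Conditions (\ref{G1}) and (\ref{G2}).} These conditions require certain rational functions of the parameters to be non-zero.
It is therefore enough to find one homogeneous chain which satisfies them. Take $a=c$, $b=d$, $\kp=1$ and put ${\sf a}=a^N$, ${\sf b}=b^N$.
Then $\det\cL=({\sf b}+{\sf a}\La')^2$, and the Cayley--Hamilton theorem applied to $\cL^n$ gives
\[
\cB=({\sf a}-{\sf b})\La'\prod_{l=1}^{n-1}\Bigl[1-2{\sf b}\cos\tfrac{\pi l}{n}+{\sf b}^2
+\La'\bigl(1-2{\sf a}\cos\tfrac{\pi l}{n}+{\sf a}^2\bigr)\Bigr].
\]
For generic ${\sf a},{\sf b}$ this polynomial has $n$ distinct zeros.

The only zero of $\det\cL$ is $\La'=-{\sf b}/{\sf a}$, that is, $\La=\mu^N=\nu^N$.
At this point every square bracket equals $\tr\cL=(1-{\sf b}/{\sf a})(1-{\sf a}{\sf b})\ne0$.
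Hence $\cA\cD=(\det\cL)^n$ is non-zero at each $\La_l$. At the same point $\cL^n=(\tr\cL)^{n-1}\cL$, and the diagonal entries of $\cL$ are
$1-{\sf b}/{\sf a}$ and ${\sf b}({\sf b}-{\sf a})$. So $\cA(\nu^N)$ and $\cD(\mu^N)$ are non-zero. The last two conditions in (\ref{G2}) read
${\sf a}^{2n}\neq1$ and ${\sf b}^{2n}\ne1$.

\medskip\noindent{\it Simple eigenvalues.} If all $c_m=d_m=0$, then $\bt(\la)=\prod_m(1+\la\kp_m\bv_m)$, whose spectrum is simple when the $\kp_m^N$ are distinct.
Simplicity of the spectrum is an open algebraic condition. Thus for a generic inhomogeneous chain all eigenvalues are simple, and Theorems 2 and 4
apply to all of them.

\end{document}
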